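\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\partial}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\eps}{\epsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[A formula for the Feix--Kaledin metric]
{A graph-theoretic formula for the hyperk\"ahler metric on a cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an arbitrary real analytic K\"ahler manifold, we write the potential of the Feix--Kaledin hyperk\"ahler metric on its cotangent bundle as an absolutely convergent sum over directed trees. The coefficient of each tree is $\pm 1$ divided by the order of its automorphism group. The same rule gives the hyperholomorphic extension of a holomorphic Hermitian vector bundle.
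\end{abstract}
\maketitle

\section{Introduction}

A hyperk\"ahler metric is a Riemannian metric which is K\"ahler with respect to complex structures $I,J,K$ satisfying the quaternion relations. The K\"ahler forms of $J$ and $K$ combine into a symplectic form which is holomorphic with respect to $I$. A connection on a hyperk\"ahler manifold is called hyperholomorphic if its curvature is of type $(1,1)$ for each of the three complex structures.

The cotangent bundle $\pi: T^\ast M \to M$ of a complex manifold has a canonical holomorphic symplectic form $\sigma$ and an action of $U(1)$ along the fibers. Feix \cite{F1} and Kaledin \cite{Kal1} proved that every real analytic K\"ahler metric on $M$ extends to a $U(1)$-invariant hyperk\"ahler metric with the symplectic form $\sigma$ on a neighborhood of the zero section. If $\Phi$ is a local potential of the metric on $M$, then the Feix--Kaledin metric has a potential
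\begin{equation}\label{E:F}
   F = \Phi + \Hc, \qquad \Hc = \Hc_1 + \Hc_2 + \ldots,
\end{equation}
where $\Hc_n$ is a polynomial of bidegree $(n,n)$ on each fiber. In \cite{F2} Feix extended real analytic connections with curvature of type $(1,1)$ on $M$ to hyperholomorphic connections near the zero section.

These theorems do not give the polynomials $\Hc_n$ in closed form. Calabi \cite{Cal2} found the metric for projective spaces, and Biquard and Gauduchon \cite{BG} found it for all Hermitian symmetric spaces. Other formulas in the symmetric case are due to Kaledin \cite{Kal2}, to Arai, Kuzenko, and Lindstr\"om \cite{AKL}, and to Kuzenko and Novak \cite{KN}. For a general base, Kuzenko \cite{Ku1} and Gates and Kuzenko \cite{GK} applied the generalized Legendre transform of Lindstr\"om and Ro\v cek \cite{LR}. They obtain $\Hc$ by eliminating infinitely many auxiliary fields from an action functional, which yields a Lagrangian $\Lc$ on $TM$, and then taking the Legendre transform of $\Lc$. The elimination was known to be possible order by order, and the first terms were calculated (see \cite{GK}, \cite[Section 2]{AKL}, and \cite[Section 5]{Ku2}). To our knowledge, the problem of finding the general term of $\Hc$ or $\Lc$ for a nonsymmetric base has remained open.

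Sums over trees are a familiar way to solve nonlinear equations, and they have been used for other hyperk\"ahler metrics. The trees in \cite[Section 4.2]{N} index iterated contour integrals, and those in \cite{AMS} come from a twistor sigma model around flat space. In K\"ahler geometry, Gammelgaard \cite{G} expressed star products through acyclic graphs whose vertices carry derivatives of the potential. Karabegov \cite{Kar} treated vector bundles by adding linearly ordered vertices built from a matrix-valued Calabi function.

In this paper we solve the above problem for every real analytic K\"ahler manifold. We prove that
\[
   \Hc = \sum_{\Gamma} \frac{(-1)^{\rr(\Gamma)+\nn(\Gamma)-1}}{|\Aut(\Gamma)|}\, \Gamma(\xi).
\]
Here $\Gamma$ runs over the directed trees without bivalent vertices which carry a positive flow equal to one at every leaf. The tree has $\rr(\Gamma)$ internal vertices and $2\nn(\Gamma)$ leaves, and $\Gamma(\xi)$ is a contraction of derivatives of $\Phi$ with the covector $\xi$ (Theorem~\ref{T:main}). The series converges absolutely on a domain whose size does not depend on the dimension. We obtain formulas with the same coefficients for the Lagrangian (Theorem~\ref{T:lagr}) and for Feix's extension of a Hermitian bundle (Theorem~\ref{T:bundle}). As an application, we show that on a compact manifold the Biquard--Gauduchon formula is correct through degree six in $\xi$ only if the metric is locally symmetric.

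We use the action functional of \cite{Ku1} and \cite{GK}, the splitting method of Ward \cite{W}, and the matrix-valued Calabi function and ordered vertices of \cite{Kar}. We verify the hyperk\"ahler and hyperholomorphic equations directly. We do not determine the maximal domain of the metric, which is a separate problem posed in \cite{Kal2}.

\section{Hyperk\"ahler metrics on cotangent bundles}\label{S:hk}

Throughout the paper $M$ is a real analytic K\"ahler manifold of complex dimension $m$. In local coordinates its K\"ahler form is $i\p\bar\p\Phi$, the metric tensor is $g_{k\bar l}$, and the inverse tensor is $g^{\bar lk}$. We sum over repeated indices. We denote the coordinates $(z^k,\xi_k)$ on $T^\ast M$ collectively by $t^a$, $1 \leq a \leq 2m$, and write $f_a = \p f/\p t^a$, $f_{\bar b} = \p_{\bar b} f = \p f/\p \bar t^b$. We set
\[
   \sigma = dz^k \wedge d\xi_k, \qquad
   \{f,f'\} = \frac{\p f}{\p z^k}\frac{\p f'}{\p \xi_k} - \frac{\p f}{\p \xi_k}\frac{\p f'}{\p z^k}.
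\]
Both $\sigma$ and the bracket have the matrix $\eps = \left(\begin{smallmatrix} 0 & 1\\ -1 & 0\end{smallmatrix}\right)$.

Let $F$ be a local K\"ahler potential on $T^\ast M$ and $G = (F_{a\bar b})$. For tangent vectors $\alpha,\beta$ of type $(1,0)$ we set $\langle \alpha,\beta\rangle = \alpha^T G \bar\beta$ and define an antilinear operator $j$ by $\langle \alpha, j\beta\rangle = \sigma(\alpha,\beta)$. The metric is hyperk\"ahler with the symplectic form $\sigma$ if and only if $j^2 = -1$, and then $j$ is the second complex structure (see \cite[Lemma 6.8]{H} and \cite[Section 1]{Kal2}). This convention fixes the scale of $\sigma$. The next lemma puts the criterion in the form of Pleba\'nski's first heavenly equation \cite{P}.

\begin{lemma}\label{L:heav}
The condition $j^2=-1$ is equivalent to $G\eps G^T = \eps$ and also to
\begin{equation}\label{E:heav}
   \{F_{\bar b}, F_{\bar d}\} = \eps_{bd}, \quad 1 \leq b,d \leq 2m.
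\end{equation}
\end{lemma}
\begin{proof}
Since $\bar G = G^T$, we have
\begin{equation}\label{E:j}
   \overline{j\beta} = G^{-1}\eps\beta \mbox{ and } j\beta = (G^T)^{-1}\eps\bar\beta.
\end{equation}
Thus $j^2 = (G^T)^{-1}\eps G^{-1}\eps$. This operator equals $-1$ if and only if $G^T \eps G = \eps$, which is (\ref{E:heav}). It remains to recall that a matrix is symplectic if and only if its transpose is.
\end{proof}

Consider a real analytic $U(1)$-invariant K\"ahler metric near the zero section which restricts to the given metric on $M$. We average a local potential over $U(1)$ and subtract a pluriharmonic function of $z$. This gives a potential of the form (\ref{E:F}).

\begin{lemma}\label{L:uniq}
For a given $\Phi$, equation (\ref{E:heav}) has at most one solution of the form (\ref{E:F}).
\end{lemma}
\begin{proof}
One of the equations (\ref{E:heav}) is
\[
   \frac{\p^2 F}{\p z^k \p \bar z^l}\,\frac{\p^2 F}{\p \xi_k \p \bar\xi_s}
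   - \frac{\p^2 F}{\p \xi_k \p \bar z^l}\,\frac{\p^2 F}{\p z^k \p \bar\xi_s} = \delta_l^s.
\]
Its component of bidegree $(n-1,n-1)$ expresses $g_{k\bar l}\,\p^2\Hc_n/\p\xi_k\p\bar\xi_s$ through $\Hc_1,\ldots,\Hc_{n-1}$. These derivatives determine $\Hc_n$ by Euler's identity.
\end{proof}

Consequently, $\Hc$ does not depend on the coordinates or on the choice of $\Phi$. Any convergent real solution of (\ref{E:heav}) of the form (\ref{E:F}) is a potential of the Feix--Kaledin metric.

\section{Hyperholomorphic bundles}\label{S:hh}

Let $E$ be a holomorphic vector bundle on $M$ with a real analytic Hermitian metric. In a holomorphic frame the metric is a matrix $u$, and the Chern connection has the matrix $\p u\, u^{-1}$. We look for a $U(1)$-invariant metric on $\pi^\ast E$,
\begin{equation}\label{E:h}
   h = u + h_1 + h_2 + \ldots,
\end{equation}
with $h_n$ of bidegree $(n,n)$ in $\xi,\bar\xi$, whose Chern connection is hyperholomorphic. The curvature of $h$ has the components $\Theta_{a\bar b} = \p_{\bar b}(h_a h^{-1})$ up to an overall sign, where $h_a = \p h/\p t^a$.

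\begin{lemma}\label{L:hh}
The Chern connection of $h$ is hyperholomorphic if and only if
\begin{equation}\label{E:hh}
   \p_{\bar d}\left(\{F_{\bar b},h\}\,h^{-1}\right) = \p_{\bar b}\left(\{F_{\bar d},h\}\,h^{-1}\right), \quad 1 \leq b,d \leq 2m.
\end{equation}
\end{lemma}
\begin{proof}
The curvature is of type $(1,1)$ for $I$, so it is hyperholomorphic exactly when it is invariant under $j$. This means that $\Theta(\alpha,\bar\beta) = -\Theta(j\beta,\overline{j\alpha})$. We treat each entry of the curvature matrix separately, so that transposition affects only the indices $a,\bar b$. By (\ref{E:j}) and Lemma \ref{L:heav}, the condition reads
\[
   \Theta = \eps (G^T)^{-1}\Theta^T (G^T)^{-1}\eps = G\eps\,\Theta^T \eps G.
\]
Multiplying on the left by $G^T\eps$, we obtain the equivalent condition $G^T\eps\,\Theta = -\Theta^T\eps G$. It says that $G^T\eps\,\Theta$ is symmetric. Finally,
\[
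   \p_{\bar d}\left(\{F_{\bar b},h\}h^{-1}\right) = (G^T\eps\,\Theta)_{bd} + \{F_{\bar b\bar d},h\}h^{-1},
\]
and the last term is symmetric in $b$ and $d$.
\end{proof}

\begin{lemma}\label{L:huniq}
For a given $u$, equation (\ref{E:hh}) has at most one solution of the form (\ref{E:h}).
\end{lemma}
\begin{proof}
Take $\bar t^b = \bar z^l$ and $\bar t^d = \bar\xi_s$ in (\ref{E:hh}). The component of bidegree $(n-1,n-1)$ of the left-hand side contains the term
\[
   g_{k\bar l}\,\frac{\p^2 h_n}{\p\xi_k\p\bar\xi_s}\,u^{-1}.
\]
All other terms of this bidegree on both sides involve only $F$, $u$, and $h_1,\ldots,h_{n-1}$. Hence $h_n$ is determined by induction.
\end{proof}

Local Hermitian solutions of (\ref{E:hh}) therefore agree on overlaps. The Chern connection of the resulting metric is the invariant hyperholomorphic extension of \cite{F2}.

\section{Calabi functions}\label{S:cal}

We extend $\Phi$ and $u$ to holomorphic functions $\Phi(x,y)$ and $u(x,y)$ near the set $y = \bar x$. Calabi's function \cite{Cal1} at a point $z$ is
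\[
   D(\eta,\bar\eta) = \Phi(z+\eta,\bar z+\bar\eta) - \Phi(z+\eta,\bar z) - \Phi(z,\bar z+\bar\eta) + \Phi(z,\bar z).
\]
Its analogue for the bundle $E$, introduced in \cite{Kar}, is built from the matrix
\[
   Q(\eta,\bar\eta) = u(z,\bar z)\,u(z+\eta,\bar z)^{-1}\,u(z+\eta,\bar z+\bar\eta)\,u(z,\bar z+\bar\eta)^{-1}.
\]
If $\eta = 0$ or $\bar\eta=0$, then $D=0$ and $Q=1$. Hence
\[
   D = \sum_{p,q \geq 1} \frac{D_{p,q}(\eta^p;\bar\eta^q)}{p!\,q!}, \qquad
   Q = 1 + \sum_{p,q \geq 1} \frac{Q_{p,q}(\eta^p;\bar\eta^q)}{p!\,q!}.
\]
Here $D_{p,q}$ and $Q_{p,q}$ are multilinear forms, separately symmetric in their $p$ holomorphic and $q$ antiholomorphic arguments, and $\eta^p$ stands for $p$ copies of $\eta$. The components of $D_{p,q}$ are
\[
   \frac{\p^{p+q}\Phi}{\p z^{k_1}\ldots\p z^{k_p}\,\p\bar z^{l_1}\ldots\p\bar z^{l_q}}.
\]
In particular, $D_{1,1} = g$. We set $W = D - g(\eta,\bar\eta)$.

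For $\bar\eta$ conjugate to $\eta$, the function $D$ is real and the matrix $Qu$ is Hermitian, where $u = u(z,\bar z)$. Thus $D_{q,p}$ is conjugate to $D_{p,q}$, and $Q_{q,p}u$ is adjoint to $Q_{p,q}u$.

We allow arbitrary holomorphic coordinates. In Bochner's normal coordinates at $z$ (see \cite{Bo}), $D_{p,1}$ and $D_{1,p}$ vanish for $p \geq 2$. The remaining forms $D_{p,q}$ are then tensors, polynomial in the curvature and its covariant derivatives.

\section{Critical loops}\label{S:loops}

In this section and the next one $\bar z$ and $\bar\xi$ are independent complex variables. We keep $(z,\bar z)$ close to a real point and $\xi,\bar\xi$ close to zero.

Denote by $\W$ the Banach algebra of series $f = \sum_{n \in {\mathbb Z}} f_n\zeta^n$ with $\sum |f_n| < \infty$. We use the same symbol for vector- and matrix-valued series. Let $\W_+$ and $\W_-$ be the subspaces of series with only positive and only negative powers of $\zeta$, and $[\,\cdot\,]_\pm$ be the projections onto them. We write $\langle f\rangle = f_0$.

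For small vector-valued series
\[
   X = \sum_{n \geq 1} X_n\zeta^n \in \W_+, \qquad Y = \sum_{n \geq 1} Y_n\zeta^{-n} \in \W_-,
\]
we set $x = z+X$, $y = \bar z+Y$ and consider the functional
\begin{equation}\label{E:S}
   S = \langle \Phi(x,y)\rangle + \xi_k X_1^k - \bar\xi_l Y_1^l.
\end{equation}
The series $\Phi(x,\bar z)$ and $\Phi(z,y)$ both have the constant term $\Phi(z,\bar z)$. Therefore $\langle\Phi(x,y)\rangle = \Phi(z,\bar z) + \langle D(X,Y)\rangle$, and the critical points of $S$ with respect to $(X,Y)$ are the solutions of the system
\begin{equation}\label{E:crit}
\begin{split}
   X^k &= g^{\bar lk}\Big(\bar\xi_l\,\zeta - \Big[\frac{\p W}{\p\bar\eta^l}(X,Y)\Big]_+\Big),\\
   Y^l &= g^{\bar lk}\Big(-\xi_k\,\zeta^{-1} - \Big[\frac{\p W}{\p\eta^k}(X,Y)\Big]_-\Big).
\end{split}
\end{equation}
The derivatives of $W$ vanish to the second order at the origin and define holomorphic mappings on a ball in $\W_+ \times \W_-$. By the implicit function theorem, (\ref{E:crit}) has a unique small solution, which is holomorphic in $(z,\bar z,\xi,\bar\xi)$. We call it the {\it critical loop} and denote by $F$ the corresponding value of $S$.

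\begin{proposition}\label{P:heav}
The function $F$ satisfies (\ref{E:heav}). For $|\zeta|=1$ the functions $x^k(\zeta)$ and $y^l(\zeta)$ are annihilated by the vector fields
\[
   V_b = \p_{\bar b} + \zeta\{F_{\bar b},\,\cdot\,\}, \quad 1 \leq b \leq 2m.
\]
\end{proposition}
\begin{proof}
Set $A_k = (\p\Phi/\p x^k)(x,y)$ and $B_l = (\p\Phi/\p y^l)(x,y)$. The derivatives of $S$ with respect to $X_n$ and $Y_n$ vanish, which means that
\begin{equation}\label{E:AB}
   A \in -\xi\zeta^{-1} + \langle A\rangle + \W_+, \qquad B \in \bar\xi\zeta + \langle B\rangle + \W_-.
\end{equation}
For the same reason the derivatives of $F$ are the partial derivatives of $S$ with respect to the parameters,
\begin{equation}\label{E:dF}
   \frac{\p F}{\p z} = \langle A\rangle, \quad \frac{\p F}{\p\bar z} = \langle B\rangle, \quad
   \frac{\p F}{\p\xi} = X_1, \quad \frac{\p F}{\p\bar\xi} = -Y_1.
\end{equation}
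Let $d$ be the differential with respect to $(z,\bar z,\xi,\bar\xi)$. The form $A_k\,dx^k + B_l\,dy^l$ is exact, so that
\begin{equation}\label{E:Om}
   \Omega := dA_k \wedge dx^k = -dB_l \wedge dy^l = g_{k\bar l}(x,y)\,dy^l \wedge dx^k.
\end{equation}
By (\ref{E:AB}), the first expression for $\Omega$ has no powers of $\zeta$ below $-1$, and the second has none above $1$. We read the coefficients of $\zeta^{-1}$ and $\zeta^0$ from the first and that of $\zeta$ from the second. Using (\ref{E:dF}), we get
\begin{equation}\label{E:pencil}
   \Omega = \zeta^{-1}\,dz^k \wedge d\xi_k + F_{a\bar b}\,d\bar t^b \wedge dt^a + \zeta\,d\bar z^l \wedge d\bar\xi_l.
\end{equation}

Now fix $\bar z$ and $\bar\xi$ and write $\p$ for the differential in $(z,\xi)$. The coefficient of $\zeta^{-1}$ in $-\p B_l \wedge \p y^l$ is $-\p\langle B_l\rangle \wedge \p Y_1^l$. Comparing with (\ref{E:pencil}), we obtain
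\[
   \p\Big(\frac{\p F}{\p\bar z^l}\Big) \wedge \p\Big(\frac{\p F}{\p\bar\xi_l}\Big) = dz^k \wedge d\xi_k.
\]
This is the equation $G\eps G^T = \eps$, which implies (\ref{E:heav}).

The contraction of the field $\{F_{\bar b},\cdot\}$ with $dz^k \wedge d\xi_k$ is $-\p F_{\bar b}$. Therefore the contraction of $V_b$ with (\ref{E:pencil}) equals
\[
   (\p F_{\bar b} - \p F_{\bar b}) + \zeta\left(\eps_{bd} - \{F_{\bar b},F_{\bar d}\}\right)d\bar t^d = 0.
\]
At $\xi = \bar\xi = 0$ we have
\[
   dx^k = dz^k + \zeta g^{\bar lk}d\bar\xi_l, \qquad dy^l = d\bar z^l - \zeta^{-1}g^{\bar lk}d\xi_k.
\]
Hence these $2m$ forms are linearly independent for small $\xi,\bar\xi$. The last expression in (\ref{E:Om}) now shows that $V_b\,x^k = V_b\,y^l = 0$.
\end{proof}

\section{A factorization formula}\label{S:fact}

Let $(X,Y)$ be the critical loop. We write
\[
   Q(X,Y) = 1+N, \qquad N = \sum_{i \in {\mathbb Z}} N_i\zeta^i,
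\]
and set
\begin{equation}\label{E:H}
   H = 1 + \sum_{k \geq 1}(-1)^{k-1}\sum_{i_1,\ldots,i_k} N_{i_1}N_{i_2}\ldots N_{i_k}.
\end{equation}
The inner sum is over the integers with $i_1+\ldots+i_k = 0$ and $i_1+\ldots+i_s \geq 1$ for $1 \leq s < k$. The series converges absolutely because $N$ is small in $\W$.

\begin{proposition}\label{P:fact}
The matrix $h = Hu$ satisfies (\ref{E:hh}).
\end{proposition}
\begin{proof}
We factorize $1+N$ by the usual iteration (see \cite{At}). The equation $P = 1 - [PN]_+$ has the solution
\[
   P = 1 - [N]_+ + [[N]_+N]_+ - \ldots \in 1+\W_+.
\]
The series $P(1+N)$ has no positive powers of $\zeta$. Its constant term is $1+\langle PN\rangle$, which is $H$. Thus $1+N = P^{-1}HP'$ with $P' \in 1+\W_-$. By the definition of $Q$,
\[
   u(x,y) = U_+\,h\,U_-,
\]
where
\[
   U_+ = u(x,\bar z)\,u^{-1}P^{-1} \in 1+\W_+, \qquad U_- = u^{-1}P'\,u(z,y) \in 1+\W_-.
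\]
Both factors are close to $1$, so their inverses lie in the same subspaces. Proposition \ref{P:heav} gives $V_b\,u(x,y) = 0$, whence
\[
   U_+^{-1}\,V_b U_+ = -V_b(hU_-)\,(hU_-)^{-1}.
\]
Let $C$ be the coefficient of $\zeta$ in $U_+$. Equating the coefficients of $\zeta$ on both sides, we get
\[
   \p_{\bar b}C = -\{F_{\bar b},h\}\,h^{-1}.
\]
Equation (\ref{E:hh}) follows from the symmetry of $\p_{\bar d}\p_{\bar b}C$.
\end{proof}

\section{Directed trees and tensors}\label{S:trees}

In this section we define two sets $\T$ and $\Sc$ of isomorphism classes of trees and attach a function on $T^\ast M$ to each of their elements.

We consider finite trees with at least one edge, in which every edge is directed. A vertex of degree one is called {\it external}. It is a {\it source} if its edge is outgoing and a {\it sink} otherwise. The other vertices are {\it internal}, and $\rr(\Gamma)$ is their number in a tree $\Gamma$.

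A {\it flow} assigns a positive integer to each edge, so that at every internal vertex the incoming and outgoing totals are equal. A tree is {\it admissible} if it has a flow which equals one on all edges incident to external vertices. This flow is unique. Indeed, if we delete an edge $e$, then the flow through $e$ is the number of sources minus the number of sinks in the component containing the tail of $e$. An admissible tree $\Gamma$ has equally many sources and sinks, and we denote this number by $\nn(\Gamma)$.

The set $\T$ consists of the admissible trees whose internal vertices have degree at least three. It includes the tree with a single edge. An internal vertex has {\it type} $(p,q)$ if it has $p$ incoming and $q$ outgoing edges. The existence of a flow forces $p,q \geq 1$.

{\it Remark.} The directions can be recovered from the leaves. An element of $\T$ is the same as an undirected tree without bivalent vertices which has $n$ black and $n$ white leaves, such that no edge cuts off a part with equally many leaves of the two colors.

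Given $\Gamma \in \T$, we place the form $D_{p,q}$ at each internal vertex of type $(p,q)$. Its holomorphic indices belong to the incoming edges and its antiholomorphic indices to the outgoing ones. We place $\bar\xi_l$ at each source, $\xi_k$ at each sink, and $g^{\bar lk}$ on each edge, with $\bar l$ at the tail and $k$ at the head. The complete contraction is denoted by $\Gamma(\xi)$. It is a polynomial of bidegree $(\nn(\Gamma),\nn(\Gamma))$ in $\xi,\bar\xi$. We will write
\[
   v^k = g^{\bar lk}\bar\xi_l, \qquad \bar v^l = g^{\bar lk}\xi_k,
\]
and set
\begin{equation}\label{E:coef}
   c(\Gamma) = \frac{(-1)^{\rr(\Gamma)+\nn(\Gamma)-1}}{|\Aut(\Gamma)|}.
\end{equation}

{\it Example.} The tree
\[
\xymatrix@R=10pt{
\circ\ar[dr] & & & \circ \\
\circ\ar[r] & \bullet\ar[r]^{2}\ar[d] & \bullet\ar[ur]\ar[r]\ar[dr] & \circ \\
\circ\ar[ur] & \circ & \circ\ar[u] & \circ
}
\]
is admissible, with flow $2$ through the middle edge. Here $\rr=2$, $\nn=4$, $c(\Gamma) = -1/36$, and
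\[
   \Gamma(\xi) = g^{\bar lk}\,D_{3,2}(v,v,v;\bar v,\p_{\bar l})\,D_{2,3}(\p_k,v;\bar v,\bar v,\bar v).
\]
A tree with two internal vertices, each adjacent to two sources and two sinks, is not admissible.

An element of $\Sc$ is an admissible tree with a distinguished directed path $s_1 \to \ldots \to s_k$, $k \geq 1$, of internal vertices. The vertices and edges of this path are called {\it special}, and all others {\it regular}. We require that each regular internal vertex have degree at least three. We also require that each special vertex have at least one incoming and one outgoing regular edge. The type of a special vertex counts only its regular edges. Isomorphisms preserve the path, and $\rr(\Gamma)$ counts the internal vertices of both kinds.

For $\Gamma \in \Sc$ we place $Q_{p,q}$ at each special vertex of type $(p,q)$. We contract along the regular edges as before and multiply the matrices in the order $s_1,\ldots,s_k$ from left to right. This defines a matrix $\Gamma(\xi)$. The coefficient $c(\Gamma)$ is again given by (\ref{E:coef}).

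Each of the sets $\T$ and $\Sc$ has finitely many elements with a given value of $\nn$. Reversal of all edges preserves these sets and the coefficients $c(\Gamma)$. By Section \ref{S:cal}, it conjugates $\Gamma(\xi)$ for $\Gamma \in \T$ and replaces $\Gamma(\xi)u$ with its adjoint for $\Gamma \in \Sc$.

\section{A graph-theoretic formula for the critical loop}\label{S:branch}

A {\it branch} is a directed tree with a distinguished external vertex, the root. Its internal vertices must have degree at least three, and it must have a flow which equals one at all external vertices other than the root. Denote by $\B_n^+$ the set of branches whose root is a sink and whose root edge has flow $n$. The set $\B_n^-$ is defined in the same way with a source as the root.

For a branch $\Delta$ we perform the contraction of Section \ref{S:trees} but place nothing at the root. This leaves a vector $\Delta(\xi)$ with one upper index. Let $\mathbf s(\Delta)$ be the number of sinks other than the root. Automorphisms of a branch fix the root.

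\begin{lemma}\label{L:branch}
The Taylor series of the critical loop in $\xi,\bar\xi$ is given by
\begin{equation}\label{E:branch}
\begin{split}
   X_n &= \sum_{\Delta \in \B_n^+}\frac{(-1)^{\rr(\Delta)+\mathbf s(\Delta)}}{|\Aut(\Delta)|}\,\Delta(\xi),\\
   Y_n &= \sum_{\Delta \in \B_n^-}\frac{(-1)^{\rr(\Delta)+\mathbf s(\Delta)}}{|\Aut(\Delta)|}\,\Delta(\xi).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The first equation in (\ref{E:crit}) says that
\begin{multline}\label{E:rec}
   X_n^k = \delta_{n1}v^k - g^{\bar lk}\sum_{p+q \geq 3}\frac{1}{p!\,(q-1)!}\\
   \times\sum D_{p,q}(X_{i_1},\ldots,X_{i_p};Y_{j_1},\ldots,Y_{j_{q-1}},\p_{\bar l}).
\end{multline}
Here $p,q \geq 1$, and the inner sum is over the positive integers with
\[
   i_1+\ldots+i_p = j_1+\ldots+j_{q-1}+n.
\]
The equation for $Y_n$ is similar and begins with $-\delta_{n1}\bar v^l$. The sums are at least quadratic in $(X,Y)$, so these equations determine the Taylor series by induction on the degree in $(\xi,\bar\xi)$. It suffices to check that the right-hand sides of (\ref{E:branch}) satisfy them.

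The two branches with a single edge give $v$ and $-\bar v$. Let $\Delta \in \B_n^+$ be any other branch, and let the vertex adjacent to its root have type $(p,q)$. Splitting $\Delta$ at this vertex, we obtain an unordered collection of $p$ branches from $\bigcup_i\B_i^+$ and $q-1$ branches from $\bigcup_j\B_j^-$. The conservation of the flow at the vertex is exactly the condition on the indices in (\ref{E:rec}). Conversely, every collection satisfying this condition comes from a unique branch.

Suppose that the collection contains $\mu_\alpha$ copies of a branch $\Delta_\alpha$. Then it occurs $p!\,(q-1)!/\prod_\alpha\mu_\alpha!$ times in the inner sum of (\ref{E:rec}), and
\[
   |\Aut(\Delta)| = \prod_\alpha \mu_\alpha!\,|\Aut(\Delta_\alpha)|^{\mu_\alpha}.
\]
The minus sign in (\ref{E:rec}) accounts for the additional vertex. Thus $\Delta$ has the same coefficient on both sides of (\ref{E:rec}). The same argument applies to $Y_n$.
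\end{proof}

We measure vectors, covectors, and multilinear forms at a point $z$ by the metric $g$, taking the operator norm for the forms. By the Cauchy estimates there is a constant $\kappa > 0$, which can be chosen locally uniformly in $z$, such that
\begin{equation}\label{E:kappa}
   \|D_{p,q}\| \leq p!\,q!\,\kappa^{p+q-2} \quad \mbox{for } p+q \geq 3.
\end{equation}

\begin{lemma}\label{L:conv}
If (\ref{E:kappa}) holds and $\kappa|\xi| \leq 1/16$, then for each choice of the sign
\[
   \sum_{n \geq 1}\,\sum_{\Delta \in \B_n^\pm}\frac{|\Delta(\xi)|}{|\Aut(\Delta)|} \leq \frac{1}{10\kappa}.
\]
\end{lemma}
\begin{proof}
Let $\beta_i$ be the larger of the two sums, multiplied by $\kappa$ and restricted to the branches in which every path from the root has at most $i$ internal vertices. Then $\beta_0 = \kappa|\xi|$. We split the branches as in Lemma \ref{L:branch} and drop the condition on the flows. This gives
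\[
   \beta_{i+1} \leq \kappa|\xi| + \sum_{p,q \geq 1,\ p+q \geq 3} q\,\beta_i^{p+q-1}
   = \kappa|\xi| + \frac{\beta_i}{(1-\beta_i)^3} - \beta_i
\]
whenever $\beta_i < 1$. The right-hand side increases with $\beta_i$, and
\[
   \frac{1}{16} + \frac{100}{729} - \frac{1}{10} < \frac{1}{10}.
\]
By induction, $\beta_i \leq 1/10$ for all $i$.
\end{proof}

\section{A formula for the hyperk\"ahler potential}\label{S:main}

\begin{theorem}\label{T:main}
Let $M$ be a real analytic K\"ahler manifold. In any holomorphic coordinates, the Feix--Kaledin metric on $T^\ast M$ has the potential $\Phi+\Hc$, where
\begin{equation}\label{E:main}
   \Hc = \sum_{\Gamma \in \T}\frac{(-1)^{\rr(\Gamma)+\nn(\Gamma)-1}}{|\Aut(\Gamma)|}\,\Gamma(\xi).
\end{equation}
Suppose that (\ref{E:kappa}) holds at a point $z$. Then the series converges absolutely and defines a hyperk\"ahler metric in a neighborhood of the ball $\kappa|\xi| < 1/16$ in $T_z^\ast M$.
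\end{theorem}
\begin{proof}
Let $F$ be the critical value of (\ref{E:S}). By (\ref{E:dF}) and Lemma \ref{L:branch},
\[
   \xi_k\frac{\p F}{\p\xi_k} = \sum_{\Delta \in \B_1^+}\frac{(-1)^{\rr(\Delta)+\mathbf s(\Delta)}}{|\Aut(\Delta)|}\,\xi_k\Delta^k(\xi).
\]
A branch $\Delta \in \B_1^+$ is a tree $\Gamma \in \T$ with a chosen sink. We have $\mathbf s(\Delta) = \nn(\Gamma)-1$ and $\xi_k\Delta^k(\xi) = \Gamma(\xi)$. The branches obtained from $\Gamma$ correspond to the orbits of $\Aut(\Gamma)$ on its $\nn(\Gamma)$ sinks, and $\Aut(\Delta)$ is the stabilizer of the chosen sink. Hence the sum of $1/|\Aut(\Delta)|$ over these branches is $\nn(\Gamma)/|\Aut(\Gamma)|$, and
\begin{equation}\label{E:moment}
   \xi_k\frac{\p F}{\p\xi_k} = \sum_{\Gamma \in \T}\nn(\Gamma)\,c(\Gamma)\,\Gamma(\xi).
\end{equation}
Every branch from $\B_n^-$ has a sink. Therefore at $\xi=0$ we have $Y=0$ and $F=\Phi$. Together with (\ref{E:moment}), this shows that $F-\Phi$ is given by (\ref{E:main}).

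We now take $\bar z,\bar\xi$ conjugate to $z,\xi$. The function $F$ has the form (\ref{E:F}), and reversal of the edges shows that it is real. On the zero section $G$ is block diagonal with the blocks $g_{k\bar l}$ and $g^{\bar lk}$, so $F$ is a K\"ahler potential nearby. By Proposition \ref{P:heav} and Lemmas \ref{L:heav} and \ref{L:uniq}, it is a potential of the Feix--Kaledin metric.

Assume that (\ref{E:kappa}) holds at $z$. Lemma \ref{L:conv} and the above counting give
\begin{equation}\label{E:abs}
   \sum_{\Gamma \in \T}\nn(\Gamma)\,|c(\Gamma)\,\Gamma(\xi)| \leq \frac{|\xi|}{10\kappa}
   \quad \mbox{for } \kappa|\xi| \leq \frac{1}{16}.
\end{equation}
Keep the norm at $z$ fixed and shift $z$ and $\bar z$ independently by at most $\delta < 1/\kappa$. Re-expanding the Taylor series of $\Phi$, we see that the bound (\ref{E:kappa}) is multiplied by at most $(1-\kappa\delta)^{-p-q-2}$. The norm of $g^{\bar lk}$ tends to $1$ as $\delta \to 0$. A tree with $\nn(\Gamma)=n$ has fewer than $4n$ edges. Thus the estimate of its term in (\ref{E:abs}) is multiplied by at most $\lambda^n$, where $\lambda \to 1$ as $\delta \to 0$.

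It follows that (\ref{E:main}) converges uniformly in a complex neighborhood of each closed ball of radius less than $1/(16\kappa)$ in $T_z^\ast M$. The sum is real analytic there and satisfies (\ref{E:heav}) by analytic continuation. In particular, $(\det G)^2 = 1$. Hence $G$ remains positive definite along each ray from the zero section.
\end{proof}

The Lagrangian $\Lc$ of \cite{GK} and \cite{AKL} is defined as follows. Given a small tangent vector $v$, one fixes $X_1 = v$ and $Y_1 = -\bar v$. Then $\Lc$ is the critical value of $\langle D(X,Y)\rangle$ with respect to the auxiliary fields $X_n,Y_n$, $n \geq 2$. We identify $v$ with $\xi$ as in Section \ref{S:trees}. Denote by $\T' \subset \T$ the set of trees with $\rr(\Gamma) \geq 1$ in which every edge joining two internal vertices has flow at least two.

\begin{theorem}\label{T:lagr}
For $n \geq 2$, the auxiliary fields $X_n,Y_n$ are given by the sums (\ref{E:branch}) restricted to the branches in which every edge joining two internal vertices has flow at least two. The Lagrangian is
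\[
   \Lc = -|v|^2 + \sum_{\Gamma \in \T'}c(\Gamma)\,\Gamma(\xi).
\]
\end{theorem}
\begin{proof}
The auxiliary fields satisfy (\ref{E:rec}) and its analogue for $Y_n$ for $n \geq 2$. As before, these equations have a unique small solution. The fields $X_1$ and $Y_1$ are now given by the branches with a single edge alone. The proof of Lemma \ref{L:branch} therefore yields the first statement. At the critical point
\[
   v^k\frac{\p\Lc}{\p v^k} = -|v|^2 + \sum_{p+q \geq 3}\frac{\langle D_{p,q}(v\zeta,X^{p-1};Y^q)\rangle}{(p-1)!\,q!}.
\]
After substitution of the branches, the last sum runs over the trees $\Gamma \in \T'$ with a chosen source. Each sink contributes $-1$, and so does each internal vertex except the one adjacent to the chosen source. Counting orbits as in Theorem \ref{T:main}, we find that this sum is $\sum_{\T'}\nn(\Gamma)c(\Gamma)\Gamma(\xi)$. If $v=0$, then $X=0$ and $\Lc=0$, which completes the proof.
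\end{proof}

\section{A formula for the hyperholomorphic extension}\label{S:bundle}

\begin{theorem}\label{T:bundle}
Let $(E,u)$ be a real analytic holomorphic Hermitian vector bundle on $M$. Near the zero section there is a unique real analytic $U(1)$-invariant metric $h$ on $\pi^\ast E$ which extends $u$ and has a hyperholomorphic Chern connection. In any holomorphic coordinates and frame it is given by the absolutely convergent series
\begin{equation}\label{E:bundle}
   h = \Big(1 + \sum_{\Gamma \in \Sc}\frac{(-1)^{\rr(\Gamma)+\nn(\Gamma)-1}}{|\Aut(\Gamma)|}\,\Gamma(\xi)\Big)u.
\end{equation}
\end{theorem}
\begin{proof}
We substitute (\ref{E:branch}) into
\[
   N = \sum_{p,q \geq 1}\frac{Q_{p,q}(X^p;Y^q)}{p!\,q!}.
\]
A term of $N_i$ is a vertex carrying $Q_{p,q}$ with $p$ incoming and $q$ outgoing branches attached at their roots. The incoming flow at this vertex exceeds the outgoing flow by $i$. As in Lemma \ref{L:branch}, the coefficient of the term is the product of the signs of the branches divided by the order of the automorphism group.

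Consider a term of the product $N_{i_1}\ldots N_{i_k}$ in (\ref{E:H}). Denote its vertices carrying $Q$ by $s_1,\ldots,s_k$. For each $l<k$ we join $s_l$ to $s_{l+1}$ by a special edge and assign to it the number $i_1+\ldots+i_l$. The conditions on the indices in (\ref{E:H}) say that these numbers are positive and that the flow is conserved at every $s_l$. We obtain a tree $\Gamma \in \Sc$. Each tree from $\Sc$ arises exactly once, as one sees by deleting its special edges.

The automorphisms of $\Gamma$ fix every special vertex. Hence $\Aut(\Gamma)$ is the product of the automorphism groups of the $k$ parts. The sign of the term is
\[
   (-1)^{k-1}(-1)^{\rr(\Gamma)-k}(-1)^{\nn(\Gamma)},
\]
where the last two factors come from the regular internal vertices and the sinks. This proves that $Hu$ is the right-hand side of (\ref{E:bundle}).

Enlarging $\kappa$, we may assume locally that $\|Q_{p,q}\| \leq p!\,q!\,\kappa^{p+q}$. By Lemma \ref{L:conv}, for $\kappa|\xi| \leq 1/16$ the norms of all terms of $N$ add up to at most $\sum_{p,q \geq 1}10^{-p-q} = 1/81$. Thus (\ref{E:bundle}) converges absolutely. Reversal of the edges shows that $h$ is Hermitian, and it is positive definite for small $\xi$. The theorem now follows from Proposition \ref{P:fact} and Lemmas \ref{L:hh} and \ref{L:huniq}.
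\end{proof}

\section{Terms of low degree and symmetric spaces}\label{S:low}

In this section we use Bochner's coordinates at the point $z$. Only the trees whose regular internal vertices have $p,q \geq 2$ then contribute. Define vectors $a$ and $b$ by
\[
   g(a,\bar w) = D_{2,2}(v,v;\bar v,\bar w), \qquad g(b,\bar w) = D_{3,2}(v,v,v;\bar v,\bar w).
\]
For $\nn = 1,2,3,4$ there are $1,1,2,7$ such trees in $\T$, respectively. Formula (\ref{E:main}) gives
\begin{align*}
   \Hc_1 &= |v|^2, \qquad \Hc_2 = \tfrac{1}{4}D_{2,2}(v^2;\bar v^2),\\
   \Hc_3 &= -\tfrac{1}{36}D_{3,3}(v^3;\bar v^3) + \tfrac{1}{4}|a|^2,\\
   \Hc_4 &= \tfrac{1}{576}D_{4,4}(v^4;\bar v^4) - \tfrac{1}{12}\operatorname{Re}D_{3,3}(a,v,v;\bar v^3) - \tfrac{1}{36}|b|^2\\
   &\quad + \tfrac{1}{4}D_{2,2}(a,v;\bar a,\bar v) + \tfrac{1}{8}\operatorname{Re}D_{2,2}(a,a;\bar v,\bar v).
\end{align*}
Similarly, (\ref{E:bundle}) begins with
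\begin{multline*}
   hu^{-1} = 1 - Q_{1,1}(v;\bar v) + \tfrac{1}{4}Q_{2,2}(v^2;\bar v^2)\\
   - \tfrac{1}{2}Q_{1,1}(a;\bar v) - \tfrac{1}{2}Q_{1,1}(v;\bar a) + O(|\xi|^6).
\end{multline*}

{\it Example.} Let $\Phi = \log(1+|z|^2)$ on the projective line. At the origin $D_{2,2} = -2$, $D_{3,3} = 12$, $D_{4,4} = -144$, and $b=0$. With $s = |\xi|^2$ we get
\[
   \Hc = s - \tfrac{1}{2}s^2 + \tfrac{2}{3}s^3 - \tfrac{5}{4}s^4 + \ldots.
\]
These are the first terms of the Eguchi--Hanson potential $sf(s)$, where
\[
   f(s) = \frac{1}{s}\Big(\sqrt{1+4s} - 1 - \log\frac{1+\sqrt{1+4s}}{2}\Big).
\]

We write the curvature tensor as
\begin{equation}\label{E:curv}
   R_{k\bar lp\bar q} = -\p_p\p_{\bar q}g_{k\bar l} + g^{\bar sr}\,\p_p g_{k\bar s}\,\p_{\bar q}g_{r\bar l}.
\end{equation}
At the center of Bochner's coordinates $R = -D_{2,2}$. Thus $R(v,\bar v)v = -a$, where $R(v,\bar v)$ is the corresponding Hermitian operator. For a Hermitian symmetric space, the formula of Biquard and Gauduchon (see \cite{BG} and \cite[(3.15)]{KN}) reads
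\begin{equation}\label{E:BG}
   \Hc = g\left(f\big(\tfrac{1}{2}R(v,\bar v)\big)v,\,\bar v\right).
\end{equation}
The right-hand side of (\ref{E:BG}) makes sense on any K\"ahler manifold.

\begin{theorem}\label{T:symm}
On any real analytic K\"ahler manifold, the difference of the two sides of (\ref{E:BG}) is
\[
   \tfrac{1}{36}(\nabla_{\bar v}\nabla_v R)(v,\bar v,v,\bar v) + O(|\xi|^8).
\]
If $M$ is compact, then this difference is $O(|\xi|^8)$ at all points if and only if $M$ is locally symmetric.
\end{theorem}
\begin{proof}
The terms of (\ref{E:BG}) of degrees $2,4,6$ are $\Hc_1$, $\Hc_2$, and $\frac{1}{6}|a|^2$. We differentiate (\ref{E:curv}) at the center of Bochner's coordinates with $v$ constant and obtain
\[
   \p_{\bar v}\p_v R(v,\bar v,v,\bar v) = -D_{3,3}(v^3;\bar v^3) + |a|^2.
\]
The Christoffel symbols vanish at the center, and the derivative of $\nabla_v v$ along $\bar v$ is $a$. Passing to covariant derivatives therefore adds $-2R(a,\bar v,v,\bar v) = 2|a|^2$. Hence
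\[
   D_{3,3}(v^3;\bar v^3) = 3|a|^2 - (\nabla_{\bar v}\nabla_v R)(v,\bar v,v,\bar v),
\]
and the first statement follows from the formula for $\Hc_3$.

If $\nabla R = 0$, then the term of degree six vanishes. Conversely, assume that it vanishes and that $M$ is compact. On the unit sphere bundle consider the real function $\rho(v) = R(v,\bar v,v,\bar v)$ and the complex vector field $Z$ whose value at $v$ is the horizontal lift of $v$. The real and imaginary parts of $Z$ are multiples of the geodesic spray and of its image under the rotation $v \mapsto iv$. They preserve the Liouville measure. By assumption $\bar ZZ\rho = 0$, so that
\[
   \int |Z\rho|^2 = -\int \rho\,\bar ZZ\rho = 0.
\]
Thus $(\nabla_v R)(v,\bar v,v,\bar v) = 0$ for all $v$. By the Bianchi identities, $\nabla_r R_{k\bar lp\bar q}$ is symmetric in $r,k,p$ and in $\bar l,\bar q$. Polarization gives $\nabla R = 0$.
\end{proof}

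{\it Remark.} If $M$ is locally symmetric, then $D_{p,q} = 0$ for $p \neq q$ in Bochner's coordinates. A tree with at least two internal vertices has an internal vertex adjacent to exactly one other internal vertex. If its type is $(p,p)$, then the edge between them has flow one. Hence only the trees with a single internal vertex contribute in Theorem \ref{T:lagr}, and $\Lc = D(v,-\bar v)$. This is the relation found for symmetric spaces in \cite{Ku2} (see also \cite[(1.12)]{KN}). On a general K\"ahler manifold, the trees from $\T'$ with several internal vertices give all the corrections to it.

\end{document}
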